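\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
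\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Homological regularities and noncommutative Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin and Zhang constructed the Hilbert schemes of a noncommutative
projective scheme as countable unions of projective schemes. They left
open whether these are of finite type once the Hilbert function is
fixed. We show that the answer is no, even for a strongly noetherian
Artin--Schelter Gorenstein domain generated in degree one. We also
show that they are projective whenever some specialization of the
algebra, possibly in another characteristic, is finite over a
commutative polynomial ring. This applies to Sklyanin algebras of
every dimension. The positive result comes from computing
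Castelnuovo--Mumford regularity along a finite map.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Fix a field $\Bbbk$. Algebras in this paper are connected graded and
locally finite, modules are graded right modules, and $\fm$ denotes
the ideal of elements of positive degree. For a commutative
$\Bbbk$-algebra $R$ we write $A_R=A\otimes_\Bbbk R$, and likewise for
modules. A module is \emph{saturated} if it has no nonzero
$\fm$-torsion.

Much of moduli theory rests on the following theorem of Grothendieck
\cite{Gr} and Mumford \cite{Mu}.

\begin{theorem}
\label{thm0.1}
Let $A$ be a commutative algebra generated in degree one, and let $P$
be a finitely generated $A$-module. The saturated quotients of $P$
with a given Hilbert polynomial have bounded Castelnuovo--Mumford
regularity, and they are parametrized by a projective scheme.
\end{theorem}

Artin and Zhang \cite{AZ2} extended the construction to algebras $A$
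that are \emph{strongly noetherian}, meaning that $A_R$ is noetherian
for every commutative noetherian $\Bbbk$-algebra $R$. We recall their
functors.

\begin{definition}
\label{def0.2}
Let $A$ be strongly noetherian, let $P$ be a finitely generated
$A$-module, and let $h:\ZZ\to\mathbb N$ be a function. Let $R$ be a
commutative noetherian $\Bbbk$-algebra.
\begin{enumerate}
\item $\Hilb_n(P,h)(R)$ is the set of graded $A_R$-submodules
$K\subseteq (P_R)_{\geq n}$ such that $(P_R)_j/K_j$ is a projective
$R$-module of rank $h(j)$ for all $j\geq n$.
\item $\Quot(P,h)(R)=\varinjlim_n \Hilb_n(P,h)(R)$, where the maps are
given by truncation.
\item An \emph{$h$-quotient} of $P$ is a saturated quotient $M$ of
$P_F$, for some field $F\supseteq\Bbbk$, such that $\dim_F M_j=h(j)$
for $j\gg0$.
\end{enumerate}
\end{definition}

The functor $\Quot(P,h)$ depends only on the values $h(j)$ for
$j\gg0$, so we may take $h$ to be a polynomial. Its points are the
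$h$-quotients of $P$.

Each $\Hilb_n(P,h)$ is a projective scheme \cite[Theorem E4.3]{AZ2}.
Suppose in addition that $A$ satisfies the strong $\chi$-condition,
as it does if it has a balanced dualizing complex
[Remark~\ref{rem1.6}]. Then $\Quot(P,h)$ is the functor of flat
quotients of $P$, with Hilbert function $h$, on the noncommutative
projective scheme of $A$. It is represented by a separated algebraic
space, locally of finite type, which is a countable union of
projective closed subschemes \cite[Theorem E5.1]{AZ2}. The remaining
part of Theorem~\ref{thm0.1} was left open.

\begin{question}
\label{que0.3}
Let $A$ be strongly noetherian and satisfy the strong
$\chi$-condition. Is $\Quot(P,h)$ a projective scheme, or at least of
finite type?
\end{question}

These spaces are a basic tool in noncommutative geometry; see for
example \cite{CN}. The closest earlier results that we know concern
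surfaces. Nevins and Stafford \cite{NS} constructed projective moduli
spaces on noncommutative planes, and Rains \cite{Ra} proved that Quot
schemes are projective on a large class of noncommutative surfaces.
Our first result answers Question~\ref{que0.3} in the negative.

\begin{theorem}
\label{thm0.4}
Let $\Bbbk$ be algebraically closed. There are a strongly noetherian
domain $B$, with a balanced dualizing complex and finite
Gelfand--Kirillov dimension, and a cubic polynomial $p$ such that
$\Quot(B,p)$ is not of finite type. If $\Bbbk$ has characteristic
zero, then $B$ can be chosen to be Artin--Schelter Gorenstein and
generated in degree one.
\end{theorem}

The algebra $B$ is a twisted homogeneous coordinate ring. Such rings
can grow faster than the dimension of the underlying variety suggests
\cite{AV,Ke}. We use this to move a curve by an automorphism and to
make up the change in its Hilbert polynomial with a surface of
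arbitrarily large degree. Theorem~\ref{thm4.2} gives the general
construction.

Our second result gives a positive answer for many of the algebras
that motivated the question. Its setting follows that of Kirkman, Won,
and Zhang \cite{KWZ}, who study an algebra $A$ through a \emph{finite
map} $T\to A$ from a regular algebra. This is a graded homomorphism
that makes $A$ a finitely generated $T$-module on each side. The
Castelnuovo--Mumford regularity of an $A$-module $M$ can then be
computed over $T$, where it satisfies
\begin{equation}
\label{E0.4.1}\tag{E0.4.1}
\CMreg(M)=\Torreg(M_T)+\CMreg(T).
\end{equation}
They use this to recognize regular algebras and Koszul algebras; we use
\eqref{E0.4.1} for Theorem~\ref{thm2.3}(3) and Corollary~\ref{cor0.8}. To
bring in Theorem~\ref{thm0.1} we need $T$ to be commutative, which
rules out most algebras of interest. We show that it is enough to have
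such a map into a single specialization of $A$.

\begin{definition}
\label{def0.5}
Let $D$ be a commutative domain with a prime ideal $\fp$ and residue
field $\kappa=D_\fp/\fp D_\fp$. Let $\cA$ be an $\mathbb N$-graded
$D$-algebra with $\cA_0=D$ and with every $\cA_j$ finitely generated
and projective.
\begin{enumerate}
\item Suppose that $D$ embeds in a field $\Bbbk'\supseteq\Bbbk$ so
that $\cA\otimes_D\Bbbk'\cong A_{\Bbbk'}$ as graded algebras. Then
$\bar A=\cA\otimes_D\kappa$ is a \emph{specialization} of $A$.
\item The specialization is \emph{finite} if there is a finite map
$T\to\bar A$ from a commutative polynomial ring $T$ over $\kappa$,
with variables of positive degrees.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm0.6}
Let $A$ be a strongly noetherian algebra that has a finite
specialization. For all $P$ and $h$, the $h$-quotients of $P$ have
bounded Castelnuovo--Mumford regularity, and $\Quot(P,h)$ is a
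projective scheme.
\end{theorem}

Passing to a finite field to make an algebra finite over its center is
an idea from \cite{ATV,TV}. Combined with Theorem~\ref{thm0.6}, it
gives the following.

\begin{corollary}[Examples~\ref{ex5.1} and \ref{ex5.2}]
\label{cor0.7}
All of the functors $\Quot(P,h)$ are projective schemes when $A$ is a
Sklyanin algebra of any dimension, a skew polynomial ring, a quantum
matrix algebra, a homogenized Weyl algebra, or the homogenized
enveloping algebra of a finite-dimensional Lie algebra.
\end{corollary}

For deformations of polynomial rings the bound is the classical one.

\begin{corollary}
\label{cor0.8}
Suppose that $A$ is strongly noetherian and specializes to a
commutative polynomial ring with variables of degree one. Let $A/I$ be
a nonzero saturated cyclic module. Then $A/I$ has the Hilbert function
of a quotient of that polynomial ring. If $g$ is the Gotzmann number
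of its Hilbert polynomial, then $\CMreg(A/I)<g$ and $\Torreg(A/I)<g$.
\end{corollary}

We do not settle Question~\ref{que0.3} for Artin--Schelter regular
algebras that have no finite specialization, if any exist; see
Question~\ref{que5.4}.

Section~\ref{sec1} collects the results that we quote.
Section~\ref{sec2} compares regularities under specialization and
proves Corollary~\ref{cor0.8}. Theorem~\ref{thm0.6} is proved in
Section~\ref{sec3} and Theorem~\ref{thm0.4} in Section~\ref{sec4}.
Section~\ref{sec5} gives examples and a question.

\section{Preliminaries}
\label{sec1}

Let $A$ be a noetherian algebra. The local cohomology of an $A$-module
$M$ is
\[
H^i_\fm(M)=\varinjlim_n\Ext^i_A(A/A_{\geq n},M).
\]
It commutes with extension of the base field, and $M$ is saturated if
and only if $H^0_\fm(M)=0$. The algebra $A$ satisfies the
\emph{$\chi$-condition} if $\Ext^i_A(\Bbbk,M)$ is finite-dimensional
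for all $i$ and all finitely generated $M$. It is
\emph{Artin--Schelter Gorenstein} if, on each side, $A$ has finite
injective dimension and $\bigoplus_i\Ext^i_A(\Bbbk,A)$ is
one-dimensional. We refer to \cite{Ye,VdB} for balanced dualizing
complexes.

\begin{definition}\cite{Jo,KWZ}
\label{def1.1}
For a finitely generated $A$-module $M$, set
\begin{align*}
\CMreg(M)&=\sup\{i+j\mid H^i_\fm(M)_j\neq0\},\\
\Torreg(M)&=\sup\{j-i\mid \Tor^A_i(M,\Bbbk)_j\neq0\}.
\end{align*}
\end{definition}

\begin{theorem}
\label{thm1.2}
Let $T\to A$ be a finite map from a commutative polynomial ring, and
let $M\neq0$ be a finitely generated $A$-module.
\begin{enumerate}
\item \cite[Theorem 8.3]{AZ1} The algebra $A$ is noetherian and
satisfies $\chi$. The graded vector space $H^i_\fm(M)$ is the same
whether it is computed over $A$ or over $T$.
\item \cite[Theorem 0.7]{KWZ} Equation \eqref{E0.4.1} holds.
\end{enumerate}
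\end{theorem}

We need two commutative results. The first is Mumford's bound; see
\cite[Lecture 14]{Mu} and \cite[Theorem 5.3]{Ni}.

\begin{theorem}
\label{thm1.3}
Given integers $e,b$ and a polynomial $q$, there is an integer $r$
with the following property. Over any field, every coherent subsheaf
$\cF\subseteq\cO_{\PP^e}^{\oplus b}$ with Hilbert polynomial $q$ has
$H^i(\cF(j))=0$ for all $i\geq1$ and $j\geq r$.
\end{theorem}

The second goes back to Macaulay. For $i\geq0$, put
\[
g_i(m,n)=\binom{n+i}{i+1}-\binom{n+i-m}{i+1}\in\mathbb Q[m,n].
\]

\begin{theorem}\cite[Corollary 5.7]{Ha}
\label{thm1.4}
If $m_0\geq m_1\geq\dots\geq m_s>0$ are integers, then
$\sum_{i=0}^s g_i(m_i,n)$ is the Hilbert polynomial of a closed
subscheme of $\PP^{s+1}$.
\end{theorem}

Next let $X$ be a projective scheme over an algebraically closed field
$\Bbbk$, with an automorphism $\sigma$ and an invertible sheaf $\cL$.
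For $n\geq0$, set
\[
\cL_n=\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{n-1})^*\cL,
\qquad
\cL_{-n}=(\sigma^{-n})^*\cL_n^{-1}.
\]
The \emph{twisted homogeneous coordinate ring} is
\[
B(X,\cL,\sigma)=\bigoplus_{n\geq0}H^0(X,\cL_n),
\]
where $ab=a\otimes(\sigma^m)^*b$ for $a$ of degree $m$. It is a domain
if $X$ is integral. The sheaf $\cL$ is \emph{$\sigma$-ample} if, for
every coherent $\cF$, we have $H^i(\cF\otimes\cL_n)=0$ for $i>0$ and
$n\gg0$. This property passes to $\sigma$-stable closed subschemes. We
write $N^1(X)$ for the group of invertible sheaves modulo numerical
equivalence.

\begin{theorem}
\label{thm1.5}
Let $X$ be integral, and put $B=B(X,\cL,\sigma)$.
\begin{enumerate}
\item \cite{Ke} If $\cL$ is ample and $\sigma$ acts unipotently on
$N^1(X)$, then $\cL$ is $\sigma$-ample.
\end{enumerate}
Now suppose that $\cL$ is $\sigma$-ample.
\begin{enumerate}
\item[(2)] \cite{AV} For every coherent $\cF$, the sheaf
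$\cF\otimes\cL_n$ is globally generated for $n\gg0$.
\item[(3)] \cite{Ke}, \cite[Proposition 4.13]{ASZ},
\cite[Theorem 7.3]{Ye} The algebra $B$ has finite Gelfand--Kirillov
dimension, is strongly noetherian, and has a balanced dualizing
complex.
\item[(4)] \cite{AV}, \cite[Proposition 7.2]{AZ1} As right
$B$-modules, $H^0_\fm(B)=0$,
\[
H^1_\fm(B)\cong\bigoplus_{n<0}H^0(\cL_n),\qquad
H^{i+1}_\fm(B)\cong\bigoplus_{n\in\ZZ}H^i(\cL_n)\quad(i\geq1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem1.6}
A strongly noetherian algebra $A$ with a balanced dualizing complex
satisfies the strong $\chi$-condition. That is, for every commutative
noetherian $R$ and every finitely generated $A_R$-module $M$, each
$H^i_\fm(M)$ is bounded above and is finitely generated over $R$ in
each degree. Indeed, by \cite[Theorem 6.3]{VdB} we have $H^i_\fm=0$
for $i\gg0$, and the assertion holds for
$H^i_\fm(A_R)=H^i_\fm(A)\otimes R$. The general case follows by
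descending induction on $i$, writing $M$ as a quotient of a finitely
generated free module.
\end{remark}

\section{Regularities under specialization}
\label{sec2}

We first restate Mumford's bound for modules over a weighted
polynomial ring. The quotients in the next lemma need not be
saturated.

\begin{lemma}
\label{lem2.1}
Let $T$ be a commutative polynomial ring over a field $\kappa$, let
$P$ be a finitely generated $T$-module, and let $h$ be a function.
There is an integer $r_0$ with the following property. If
$F\supseteq\kappa$ is a field and $M$ is a quotient of $P_F$ with
$\dim M_j=h(j)$ for $j\gg0$, then for all $j\geq r_0$,
\[
H^i_\fm(M)_j=0\quad(i\geq1),\qquad
\dim M_j=h(j)+\dim H^0_\fm(M)_j.
\]
\end{lemma}

\begin{proof}
The case $T=\kappa$ is trivial. Otherwise, replace the variables by
powers so that they all have the same degree $w$. This does not change
local cohomology, and $P$ stays finitely generated. Every module now
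splits according to the degree modulo $w$. Treating the summands
separately, we may assume that $w=1$. We may also assume that $P$ is
free and that $h$ agrees with a polynomial in large degrees.

Write $M=P_F/K$. The sheaf $\widetilde P$ embeds in a twist of a
trivial bundle, and the Hilbert polynomial of $\widetilde K$ is
determined by $P$ and $h$. By Theorem~\ref{thm1.3}, there is $r_0$,
independent of $F$ and $M$, such that $H^i(\widetilde K(j))=0$ for
$i\geq1$ and $j\geq r_0$. Enlarge $r_0$ so that $P$ has no local
cohomology in degrees $j\geq r_0$ and so that $h$ is polynomial there.
For such $j$ and $i\geq1$,
\[
H^i_\fm(M)_j\cong H^{i+1}_\fm(K)_j\cong H^i(\widetilde K(j))=0.
\]
The second assertion follows because
$\dim M_j-\sum_i(-1)^i\dim H^i_\fm(M)_j$ is the value at $j$ of the
Hilbert polynomial of $M$.
\end{proof}

The specialization of a saturated module need not be saturated. Part
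(3) of the next lemma controls the torsion that can appear.

\begin{lemma}
\label{lem2.2}
Let $A$ be strongly noetherian, with a finite specialization $\bar A$
over $\kappa$. Put $P=\bigoplus_{l=1}^b A(-a_l)$ and
$\bar P=\bigoplus_{l=1}^b\bar A(-a_l)$. Let $M=P_F/K$ for a field
$F\supseteq\Bbbk$. Then there are a field $\bar F\supseteq\kappa$ and a
quotient $\bar M=\bar P_{\bar F}/\bar K$ such that the following hold
for all $i$ and $j$.
\begin{enumerate}
\item $\dim M_j=\dim\bar M_j$.
\item $\dim H^i_\fm(M)_j\leq\dim H^i_\fm(\bar M)_j$.
\item If $H^1_\fm(\bar M)_j=0$, then
$\dim H^0_\fm(M)_j=\dim H^0_\fm(\bar M)_j$.
\item The graded Betti numbers of $M$ and $K$ over $A_F$ are at most
those of $\bar M$ and $\bar K$ over $\bar A_{\bar F}$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def0.5}. Enlarging $F$ does not
change the numbers attached to $M$ and $K$, so we may assume that
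$F\supseteq\Bbbk'$. Choose a valuation ring $V$ of $F$ that dominates
$D_\fp$ \cite[Theorem 10.2]{Ma}, and let $\bar F$ be its residue field.
Replace $\cA$ by $\cA\otimes_DV$. To lighten the notation, write $A$
for $\cA\otimes_VF$ and $\bar A$ for $\cA\otimes_V\bar F$. By
Theorem~\ref{thm1.2}(1), $\bar A$ is noetherian and satisfies $\chi$.

Call a graded $\cA$-module $\mathcal N$ a \emph{lattice} if it is
bounded below, each $\mathcal N_j$ is free of finite rank over $V$, and
$\bar N=\mathcal N\otimes_V\bar F$ is finitely generated over $\bar A$.
Let $\mathcal M$ be the image of $\mathcal P=\bigoplus_l\cA(-a_l)$ in
$M$, and let $\mathcal K$ be the kernel of $\mathcal P\to\mathcal M$.
Finitely generated torsion-free $V$-modules are free. Hence
$\mathcal M$ and $\mathcal K$ are lattices, and their reductions
satisfy $\bar M=\bar P_{\bar F}/\bar K$. This gives (1).

Let $\mathcal N$ be any lattice. Lift a minimal generating set of
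$\bar N$ to $\mathcal N$. By Nakayama's lemma in each degree, the
resulting map from a finitely generated free $\cA$-module onto
$\mathcal N$ is surjective. It splits over $V$, so its kernel is a
lattice whose reduction is the first syzygy of $\bar N$. Repeating
this, we lift the minimal free resolution of $\bar N$ to a free
resolution of $\mathcal N$. Tensoring with $F$ gives a free resolution
of $\mathcal N\otimes_VF$. This proves (4).

Now fix $j$ and $n$. Let $\mathcal E_\bullet$ be the lifted resolution
of the lattice $\cA/\cA_{\geq n}$, and put
$C=\Hom_{\cA}(\mathcal E_\bullet,\mathcal M)_j$. This is a complex of
free $V$-modules of finite rank, with
\[
H^i(C\otimes F)=\Ext^i_A(A/A_{\geq n},M)_j,\qquad
H^i(C\otimes\bar F)=\Ext^i_{\bar A}(\bar A/\bar A_{\geq n},\bar M)_j.
\]
The module $\bar A_{\geq n}/\bar A_{\geq n+1}$ is a sum of copies of
$\bar F(-n)$. By the $\chi$-condition,
$\Ext^i_{\bar A}(\bar F,\bar M)_{j+n}=0$ for each $i$ and $n\gg0$. So
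the direct system defining local cohomology stabilizes, and for each
$i$,
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
H^i(C\otimes\bar F)\cong H^i_\fm(\bar M)_j\qquad\text{for }n\gg0.
\end{equation}
The rank of a matrix over $V$ cannot increase on reduction, so
$\dim H^i(C\otimes F)\leq\dim H^i(C\otimes\bar F)$. Passing to the
limit over $n$ proves (2).

Finally, suppose that $H^1_\fm(\bar M)_j=0$ and that $n\gg0$. Let $d^i$
be the differentials of $C$ and $\bar d^i$ their reductions. By
\eqref{E2.2.1},
\[
\rank C^1=\rank\bar d^0+\rank\bar d^1
\leq\rank d^0+\rank d^1\leq\rank C^1.
\]
Thus $\rank d^0=\rank\bar d^0$, and so
$\dim H^0(C\otimes F)=\dim H^0_\fm(\bar M)_j$ for all $n\gg0$. This
proves (3).
\end{proof}

\begin{theorem}
\label{thm2.3}
Let $A$ be strongly noetherian with a finite specialization. For all
$P$ and $h$ there is an integer $r$ such that every $h$-quotient
$M=P_F/K$ satisfies:
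\begin{enumerate}
\item $\CMreg(M)\leq r$;
\item $\dim M_j=h(j)$ for all $j>r$;
\item $K$ is generated in degrees at most $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Writing $P$ as a quotient of a free module, we may assume that $P$ is
free. We may also assume that $M\neq0$. Let $T\to\bar A$ be a finite
map from a polynomial ring in $e$ variables. Let $r_0$ be given by
Lemma~\ref{lem2.1} for the $T$-module $\bar P$ and the function $h$.
It does not depend on $M$.

Choose $\bar M$ as in Lemma~\ref{lem2.2}. By Theorem~\ref{thm1.2}(1)
and Lemma~\ref{lem2.1}, we have $H^i_\fm(\bar M)_j=0$ for $i\geq1$ and
$j\geq r_0$. Since $M$ is saturated, Lemma~\ref{lem2.2}(3) shows that
$H^0_\fm(\bar M)_j=0$ for $j\geq r_0$ as well. Therefore
\[
\CMreg(M)\leq\CMreg(\bar M)\leq r_0+e,\qquad
\dim M_j=\dim\bar M_j=h(j)\quad(j\geq r_0).
\]
This gives (1) and (2). By \eqref{E0.4.1},
\[
\Torreg(\bar M_T)\leq r_0+e-\CMreg(T).
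\]
The exact sequence
\[
\Tor_1^{T_{\bar F}}(\bar M,\bar F)\to
\bar K\otimes_{T_{\bar F}}\bar F\to
\bar P_{\bar F}\otimes_{T_{\bar F}}\bar F
\]
now bounds the degrees of the generators of $\bar K$ over
$T_{\bar F}$, independently of $M$. The same bound holds over
$\bar A_{\bar F}$, and it holds for $K$ by Lemma~\ref{lem2.2}(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor0.8}]
Apply Lemma~\ref{lem2.2} to $M=A/I$, with $T=\bar A$. Part (1) gives
the assertion about Hilbert functions. By Gotzmann's regularity
theorem \cite[Theorem 4.3.2]{BH}, we have $H^i_\fm(\bar M)_j=0$
whenever $i\geq1$ and $i+j\geq g$. By part (3),
$H^0_\fm(\bar M)_j=0$ for $j\geq g-1$. So $\CMreg(\bar M)<g$. Since
$\CMreg(T)=0$, equation \eqref{E0.4.1} gives $\Torreg(\bar M)<g$.
Parts (2) and (4) transfer both bounds to $M$.
\end{proof}

\section{Projectivity}
\label{sec3}

In this section $A$ is strongly noetherian. We show that the bounds of
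Theorem~\ref{thm2.3}, which concern only points, make the direct
system in Definition~\ref{def0.2} stabilize as a system of functors.

\begin{proposition}
\label{pro3.1}
Suppose that every $h$-quotient $M$ of $P$ satisfies $\CMreg(M)\leq r$
and $\dim M_j=h(j)$ for all $j>r$. Then the truncation map
\[
\Hilb_n(P,h)\to\Hilb_{n+1}(P,h)
\]
is an isomorphism for all $n>r$.
\end{proposition}

\begin{proof}
Fix $n>r$, and let $E_\bullet$ be the minimal free resolution of
$\Bbbk_A$. For an $A$-module $N$, put $C(N)=\Hom_A(E_\bullet,N)_n$.
Then $C^0(N)=N_n$. For $i\geq1$, the term $C^i(N)$ is a finite direct
sum of spaces $N_j$ with $j>n$. Since $E_2\to E_1\to\fm\to0$ is exact,
\[
N^+:=\ker\bigl(C^1(N)\to C^2(N)\bigr)=\Hom_A(\fm,N)_n.
\]

Let $M$ be an $h$-quotient over a field $F$. The modules $H^q_\fm(M)$
vanish in degrees $\geq n$, so $C(H^q_\fm(M))=0$. The spectral sequence
\[
\Ext^p_{A_F}(F,H^q_\fm(M))\Longrightarrow\Ext^{p+q}_{A_F}(F,M)
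\]
shows that $C(M)$ is exact. In particular,
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
M_n\xrightarrow{\ \cong\ }(M_{>n})^+
\qquad\text{and}\qquad H^2(C(M_{>n}))=0.
\end{equation}

Now let $K'\in\Hilb_{n+1}(P,h)(R)$, and put $M'=(P_R)_{>n}/K'$. Let $F$
be the residue field of a prime of $R$. Let $M$ be the quotient of
$P_F/(K'\otimes_RF)$ by its $\fm$-torsion submodule. That submodule is
finite-dimensional, so $M$ is an $h$-quotient. The surjection
$M'\otimes_RF\to M_{>n}$ is an isomorphism, because both sides have
dimension $h(j)$ in each degree $j>n$.

Thus $C^1(M')\to C^2(M')\to C^3(M')$ is a complex of finitely generated
projective $R$-modules, and by \eqref{E3.1.1} it is exact in the middle
on every fiber. Locally on $\Spec R$, it is then the sum of a split
exact complex and a complex whose middle term is zero. It follows that
$(M')^+$ is projective and that its formation commutes with base
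change. By \eqref{E3.1.1}, it has rank $h(n)$, and the map
\[
(P_R)_n\to(M')^+,\qquad x\mapsto(a\mapsto xa+K'),
\]
is surjective on every fiber. So this map is surjective. Its kernel is
\[
K_n=\{x\in(P_R)_n\mid x\fm\subseteq K'\},
\]
and $K_n\oplus K'$ is an element of $\Hilb_n(P,h)(R)$ that truncates
to $K'$.

If $K''_n\oplus K'$ is another such element, then $K''_n\subseteq K_n$.
The two quotients of $(P_R)_n$ are projective of the same rank, so
$K''_n=K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.6}]
Let $r$ be as in Theorem~\ref{thm2.3}, which contains the assertion
about regularity. By Proposition~\ref{pro3.1}, we have
$\Quot(P,h)\cong\Hilb_{r+1}(P,h)$. This is a projective scheme by
\cite[Theorem E4.3]{AZ2}.
\end{proof}

For the counterexample we need a necessary condition.

\begin{lemma}
\label{lem3.2}
Suppose that $\Bbbk$ is algebraically closed and that $\Quot(P,h)$ is
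an algebraic space of finite type. Then there is an integer $r$ such
that, for every $h$-quotient $P/K$ defined over $\Bbbk$, the submodule
of $K$ generated by $K_{\leq r}$ agrees with $K$ in large degrees.
\end{lemma}

\begin{proof}
Choose an \'etale surjection $\Spec R\to\Quot(P,h)$ with $R$ finitely
generated over $\Bbbk$. It is given by some $K'\in\Hilb_n(P,h)(R)$.
Since $A_R$ is noetherian, $K'$ is generated in degrees at most some
$r$. Every $\Bbbk$-point of $\Quot(P,h)$ lifts to $\Spec R$. So $K$
agrees in large degrees with some fiber $J=K'\otimes_R\Bbbk\subseteq P$,
which is generated in degrees at most $r$. As $P/K$ is saturated,
$J\subseteq K$.
\end{proof}

\section{Unbounded families}
\label{sec4}

Throughout this section $\Bbbk$ is algebraically closed. We begin with
a supply of commutative Hilbert polynomials. All estimates refer to
$j\to\infty$.

\begin{lemma}
\label{lem4.1}
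Let $s\geq2$ and $\alpha\geq2$ be integers. Let
$q_j(n)\in\mathbb Q[j,n]$ have total degree at most $s+1$ and take
integer values for $j,n\in\mathbb N$. Suppose that
\[
q_j(n)=\frac{\alpha j}{s!}\,n^s
-\frac{\alpha j^2+O(j)}{2\,(s-1)!}\,n^{s-1}
+(\text{terms of lower degree in }n).
\]
Then, for $j\gg0$, $q_j$ is the Hilbert polynomial of a closed
subscheme of $\PP^{s+1}$.
\end{lemma}

\begin{proof}
The polynomial $g_i(m,n)$ has total degree $i+1$. We have
$g_0(m,n)=m$, and for $i\geq1$,
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
g_i(m,n)=\frac{m}{i!}\,n^i-\frac{m^2+c_im}{2\,(i-1)!}\,n^{i-1}
+(\text{terms of lower degree in }n)
\end{equation}
for a constant $c_i$. Removing leading terms one at a time, we can
write $q_j(n)=\sum_{i=0}^s g_i(m_i,n)$ with integers $m_i=m_i(j)$. The
coefficients of $n^s$ and $n^{s-1}$ give
\[
m_s=\alpha j,\qquad m_{s-1}=\tfrac12(\alpha^2-\alpha)j^2+O(j).
\]

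We claim that each $m_i$ is asymptotic to a positive multiple of
$j^{2^{s-i}}$. This holds for $i=s$ and $i=s-1$. Let $i\leq s-2$,
assume the claim for all larger indices, and compare coefficients of
$n^i$. The contribution of $q_j$ is $O(j^{s+1-i})$. For $l\geq i+2$,
the contribution of $g_l(m_l,n)$ is $O(j^{2^{s-l}(l+1-i)})$. Since
$t+1<2^t$ for $t\geq2$, all of these exponents are less than
$2^{s-i}$. By \eqref{E4.1.1}, it follows that
$m_i\sim\frac12m_{i+1}^2$, which proves the claim.

Hence $m_0\geq\dots\geq m_s>0$ for $j\gg0$, and Theorem~\ref{thm1.4}
applies.
\end{proof}

\begin{theorem}
\label{thm4.2}
Let $Y$ be a projective variety with an automorphism $\tau$ and an
ample invertible sheaf $\cH$. Let $C\subseteq Y$ be an integral curve
such that
\[
\phi(i)=\bigl(\cH\cdot\tau^i(C)\bigr),\qquad i\in\ZZ,
\]
is a polynomial in $i$ of degree $s>0$, and let $N\geq s+2$. Let $X$ be
an integral projective scheme with an automorphism $\sigma$ and a
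$\sigma$-ample sheaf $\cL$. Suppose that $X$ contains $Y\times\PP^N$ as
a $\sigma$-stable closed subscheme, on which $\sigma=\tau\times1$ and
$\cL\cong\cH\boxtimes\cO(1)$. Put $B=B(X,\cL,\sigma)$ and
\[
p(n)=2\sum_{i=0}^{n-1}\phi(i)+2\chi(\cO_C).
\]
Then $\Quot(B,p)$ is not of finite type.
\end{theorem}

\begin{proof}
Since $\phi(i)$ is a positive integer for all $i\in\ZZ$, the degree $s$
is even. So $s\geq2$. The leading coefficient of $\phi$ is $\beta/s!$
for a positive integer $\beta$. Put $\alpha=2\beta$ and
\[
q_j(n)=2\sum_{i=0}^{n-1}\bigl(\phi(i)-\phi(i-j)\bigr).
\]
We have
\[
\phi(i)-\phi(i-j)=\frac{\beta j}{(s-1)!}\,i^{s-1}
-\frac{\beta j^2+O(j)}{2\,(s-2)!}\,i^{s-2}
+(\text{terms of lower degree in }i).
\]
Summing over $i$ shows that $q_j$ satisfies the hypotheses of
Lemma~\ref{lem4.1}.

Fix a point $y\in Y$, a linear subspace $\Lambda\cong\PP^{s+1}$ of
$\PP^N$, and distinct points $x_1,x_2\in\PP^N\setminus\Lambda$. For
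$j\gg0$, choose a closed subscheme $W_j\subset\Lambda$ with Hilbert
polynomial $q_j$. Put $C_j=\tau^{-j}(C)$, and form the disjoint union
\[
Z_j=\bigl(C_j\times\{x_1,x_2\}\bigr)\sqcup\bigl(\{y\}\times W_j\bigr)
\subset X.
\]
On $C_j\times\{x_l\}$ the sheaf $\cL_n$ has degree
$\sum_{i=0}^{n-1}\phi(i-j)$. On $\{y\}\times\PP^N$ it is $\cO(n)$. By
Riemann--Roch,
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
\chi(\cO_{Z_j}\otimes\cL_n)
=2\sum_{i=0}^{n-1}\phi(i-j)+2\chi(\cO_C)+q_j(n)=p(n).
\end{equation}

For a closed subscheme $Z\subseteq X$, let
\[
I(Z)=\bigoplus_{n\geq0}H^0(X,\cI_Z\otimes\cL_n).
\]
This is a right ideal of $B$. The quotient $B/I(Z)$ is saturated,
because $\cL_n$ is globally generated for $n\gg0$. By
$\sigma$-ampleness, $\dim(B/I(Z))_n=\chi(\cO_Z\otimes\cL_n)$ for
$n\gg0$. Thus \eqref{E4.2.1} shows that every $B/I(Z_j)$ is a
$p$-quotient of $B$.

The scheme $W_j\subset\Lambda$ has codimension one and degree
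$\alpha j$, so it contains a hypersurface of degree $\alpha j$. An
element of $I(Z_j)$ of degree less than $\alpha j$ therefore restricts
to zero on $\{y\}\times\Lambda$. Hence the right ideal generated by
these elements is contained in $I(\{y\}\times\Lambda)$.

On the other hand, $\cI_{Z_j}\otimes\cL_n$ is globally generated for
$n\gg0$, and $Z_j$ does not contain $\{y\}\times\Lambda$. So
$I(Z_j)_n\not\subseteq I(\{y\}\times\Lambda)$ for all $n\gg0$. Thus the
elements of degree less than $\alpha j$ do not generate $I(Z_j)$ in
large degrees. Since $j$ is arbitrarily large, Lemma~\ref{lem3.2}
shows that $\Quot(B,p)$ is not of finite type.
\end{proof}

\begin{example}
\label{ex4.3}
Let $E$ be an elliptic curve and $Y=E\times E$. Put
\[
\tau(a,b)=(a,a+b),\qquad C=E\times0,\qquad
\cH=\cO\bigl(3(E\times0)+3(0\times E)\bigr).
\]
The automorphism $\tau$ is unipotent on $\ell$-adic $H^1$. It is
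therefore unipotent on $H^2=\Lambda^2H^1$ and on $N^1(Y)$. The curve
$\tau^i(C)$ is the graph of multiplication by $i$, so
$\phi(i)=3(i^2+1)$.

Take $X=Y\times\PP^4$, $\sigma=\tau\times1$, and
$\cL=\cH\boxtimes\cO(1)$. By Theorem~\ref{thm1.5}(1), $\cL$ is
$\sigma$-ample. Theorem~\ref{thm4.2} applies, with
\[
p(n)=2n^3-3n^2+7n,\qquad q_j(n)=6jn^2-6j(j+1)n.
\]
So two disjoint elliptic curves have the same Hilbert polynomial over
$B$ as a subscheme containing a surface of degree $12j$, for every
large $j$.
\end{example}

To obtain a Gorenstein algebra, we place $Y\times\PP^4$ inside a
variety with trivial canonical sheaf.

\begin{proposition}
\label{pro4.4}
Suppose that $\Bbbk$ has characteristic zero. The data in
Theorem~\ref{thm4.2} can be chosen with $s=2$ and so that $B$ is
Artin--Schelter Gorenstein and generated in degree one.
\end{proposition}

\begin{proof}
\textbf{Step 1: the surface.}
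Let $Y$ be the blowup of $\PP^2$ at the nine base points of a general
pencil of cubics, and let $f:Y\to\PP^1$ be the resulting elliptic
fibration. All of its fibers are integral, and
$\omega_Y^{-1}\cong f^*\cO(1)$. Let $\Phi$ be the class of a fiber. Let
$C$ be one of the exceptional curves, taken as the zero section.

Restriction to the generic fiber $Y_\eta$ identifies $\Pic Y_\eta$ with
$\Pic Y/\ZZ\Phi$. So the group of sections is
$\Pic^0Y_\eta=\Phi^\perp/\ZZ\Phi$. It has rank $8$, and it is
torsion-free because $(\Phi\cdot C)=1$. Let $\tau$ be translation by a
nonzero section. This is an automorphism of $Y$ with $f\tau=f$. It acts
trivially on each factor of the filtration
\[
0\subset\ZZ\Phi\subset\Phi^\perp\subset\Pic Y,
\]
so $(\tau^*-1)^3=0$. Thus, for any ample $\cH$, the function $\phi$ is
a polynomial of degree at most $2$.

The curves $\tau^i(C)$ are distinct and have self-intersection $-1$, so
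their classes are distinct. By the Hodge index theorem, only finitely
many classes have self-intersection $-1$ and a given degree. Hence
$\phi$ is not constant. As it is positive on $\ZZ$, it has degree $2$.

Choose a very ample sheaf $\mathcal G$ and an integer $e>0$ such that
$\tau^*\mathcal G^e\otimes\mathcal G^{-2}$ is ample, and take
$\cH=\mathcal G^e$. For $n\geq1$, put $\cF=\tau^*\cH_n$. Since
$\omega_Y^{-1}$ is nef, Kodaira vanishing gives
$H^i(\cF\otimes\mathcal G^{-i})=0$ for $i=1,2$. So $\cF$ is $0$-regular
with respect to $\mathcal G$. By \cite[Lecture 14]{Mu}, the map
\[
H^0(\cH)\otimes H^0(\cF)\to H^0(\cH_{n+1})
\]
is surjective. Therefore $B(Y,\cH,\tau)$ is generated in degree one.

\textbf{Step 2: the variety $X$.}
Put $\Pi=Y\times\PP^6$, $\sigma=\tau\times1$, and
$\cL=\cH\boxtimes\cO(1)$. By Theorem~\ref{thm1.5}(1), $\cL$ is
$\sigma$-ample. Let $u_0,u_1$ be the pullbacks to $Y$ of the
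coordinates on $\PP^1$, and let $z_0,\dots,z_6$ be the coordinates on
$\PP^6$. Define
\[
X=\{u_0z_5^7+u_1z_6^7=0\}\subset\Pi.
\]
This is a $\sigma$-stable anticanonical divisor of dimension $7$, so
$\omega_X\cong\cO_X$. It contains $Y\times\PP^4$, where
$\PP^4=\{z_5=z_6=0\}$.

The complement of $Y\times\PP^4$ in $X$ is the base change of $f$ along
a map $\PP^6\setminus\PP^4\to\PP^1$. It is flat over
$\PP^6\setminus\PP^4$ with geometrically integral fibers, so it is
integral. Since $X$ is Cohen--Macaulay and $Y\times\PP^4$ has dimension
$6$, the scheme $X$ is integral. The hypotheses of
Theorem~\ref{thm4.2} thus hold with $N=4$.

\textbf{Step 3: the algebra $B$.}
For $n>0$, Kodaira vanishing shows that $\cL_n$ and
$\omega_\Pi\otimes\cL_n$ have no higher cohomology on $\Pi$. Since
$\Pi$ is rational, $H^i(\cO_\Pi)=0$ for $i>0$ and $H^i(\omega_\Pi)=0$
for $i<8$. The exact sequence
\[
0\to\omega_\Pi\otimes\cL_n\to\cL_n\to\cL_n|_X\to0
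\]
now gives two facts for $n\geq0$. First, $H^i(X,\cL_n)=0$ for $0<i<7$.
Second, $H^0(\Pi,\cL_n)\to H^0(X,\cL_n)$ is surjective.

By the second fact, $B$ is a quotient of $B(\Pi,\cL,\sigma)$. That ring
is the Segre product of $B(Y,\cH,\tau)$ with a polynomial ring, so $B$
is generated in degree one.

By the first fact and Serre duality, $H^i(X,\cL_n)=0$ for $0<i<7$ and
all $n\in\ZZ$. Also $H^0(X,\cL_n)=0$ for $n<0$. So
Theorem~\ref{thm1.5}(4) gives $H^i_\fm(B)=0$ for $i\neq8$. By
\cite[Theorem 6.3]{VdB}, the balanced dualizing complex of $B$ is
$\Omega[8]$, where $\Omega$ is the graded dual of $H^8_\fm(B)$. By Serre
duality, $\Omega_n=0$ for $n<0$, and
\[
\Omega_n=H^7(X,\cL_{-n})^*\cong H^0\bigl(X,(\sigma^{-n})^*\cL_n\bigr)
\qquad(n\geq0).
\]
An element $b\in B_n$ acts from $H^7(\cL_{-n})$ to $H^7(\cO_X)$ as
multiplication by $(\sigma^{-n})^*b$. Dually, it sends $1\in\Omega_0$
to $(\sigma^{-n})^*b\in\Omega_n$. Hence $\Omega$ is free of rank one as
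a left $B$-module.

Since $\Omega[8]$ is a dualizing complex, the right action identifies
$B$ with the endomorphism ring of this left module. So $\Omega$ is free
of rank one on the right as well. On each side, a balanced dualizing
complex $\Omega[8]$ has finite injective dimension and satisfies
$\operatorname{RHom}(\Bbbk,\Omega[8])\cong\Bbbk$. Therefore $B$ is
Artin--Schelter Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.4}]
Apply Theorem~\ref{thm4.2} to Example~\ref{ex4.3}, or in characteristic
zero to Proposition~\ref{pro4.4}. In both cases $s=2$, so $p$ is cubic.
The ring $B$ is a domain because $X$ is integral. Its other properties
are given by Theorem~\ref{thm1.5}(3).
\end{proof}

\section{Examples and Remarks}
\label{sec5}

The following two examples, together with Theorem~\ref{thm0.6}, prove
Corollary~\ref{cor0.7}.

\begin{example}
\label{ex5.1}
Let $A$ have homogeneous generators $x_1,\dots,x_e$ whose ordered
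monomials form a basis. Suppose that there are positive integer weights
$w_i$ and scalars $q_{ij}\neq0$ such that, for $i<j$, the element
$x_jx_i-q_{ij}x_ix_j$ is a linear combination of ordered monomials of
weight less than $w_i+w_j$. This covers the following algebras:
\begin{itemize}
\item skew polynomial rings;
\item quantum matrix algebras, where the $(i,j)$ entry has weight $ij$;
\item homogenized Weyl algebras and homogenized enveloping algebras,
where the homogenizing variable has weight $1$ and the other generators
have weight $2$.
\end{itemize}

For any commutative noetherian $R$, the weight filtration on $A_R$ has
a skew polynomial ring over $R$ as its associated graded ring. So $A$
is strongly noetherian.

Let $D_0\subseteq\Bbbk$ be the subring generated by the $q_{ij}^{\pm1}$
and the coefficients of the relations. The $D_0$-span of the ordered
monomials is a subring of $A$. Let $\cA$ be its Rees algebra for the
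weight filtration. This is a free module over $D=D_0[t]$, and we grade
it by the degree in $A$, with $\deg t=0$. Then
$\cA\otimes_D\Bbbk(t)\cong A_{\Bbbk(t)}$.

Take $\fp=(\mathfrak n,t)$ for a maximal ideal $\mathfrak n$ of $D_0$.
Then $\bar A$ is a skew polynomial ring over a finite field. Its
parameters are roots of unity, so suitable powers of the $x_i$ are
central. Thus $\bar A$ is a finite specialization. If all $q_{ij}=1$
and all $x_i$ have degree one, then Corollary~\ref{cor0.8} also
applies.
\end{example}

\begin{example}
\label{ex5.2}
Let $A$ be the Sklyanin algebra of dimension $d\geq3$ attached to an
elliptic curve, an invertible sheaf of degree $d$, and a translation.
It is strongly noetherian \cite[Section 4]{ASZ}. Tate and Van den Bergh
\cite{TV} construct these algebras over a general base. Their
construction commutes with base change and has projective graded
pieces. They also prove that, over a field, the algebra is a finite
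module over its center when the translation has finite order.

The data defining $A$ descend to a finitely generated subring
$D\subseteq\Bbbk$ over which the curve is smooth. At a maximal ideal of
$D$ the residue field is finite, so the translation has finite order.
The specialization $\bar A$ is then finite over its center, which is
finitely generated by the Artin--Tate lemma. Hence $\bar A$ is a finite
specialization.
\end{example}

\begin{remark}
\label{rem5.3}
By Theorem~\ref{thm0.6}, the algebras in Theorem~\ref{thm4.2} have no
finite specialization in any characteristic.

The construction uses a mismatch between two notions of dimension. The
module $B/I(C\times\{x_1\})$ has no local cohomology above degree $2$,
but its Gelfand--Kirillov dimension is $s+2\geq4$. Its Hilbert
polynomial therefore has room to absorb that of a subscheme of
dimension $s$.
\end{remark}

Our counterexamples are not regular, and we do not know whether a
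regular one exists.

\begin{question}
\label{que5.4}
Is $\Quot(P,h)$ projective for every strongly noetherian
Artin--Schelter regular algebra? By Theorem~\ref{thm0.6}, the answer is
yes if every such algebra has a finite specialization.
\end{question}

\end{document}
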